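\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\hd}{\operatorname{hd}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[The factor complexity of Brun words]{The factor complexity of Brun words and Jacobi--Perron words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a word on $d$ letters generated by Brun's continued fraction algorithm has at most $(d-\frac12)n$ factors of each length $n\geq2$, and that the first difference of its complexity lies between $d-1$ and $2d-3$. These constants are optimal for every $d\geq 3$, which settles a problem studied by Labb\'e and Leroy on three letters. We also prove that Jacobi--Perron words have linear complexity in every dimension.
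\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Sturmian words are the infinite words with exactly $n+1$ factors of each length $n$. They are governed by Euclid's algorithm, and they code the irrational rotations of the circle; see \cite[Chapter 2]{Lo}. A standard way to extend them to larger alphabets is to attach a substitution to each step of a multidimensional continued fraction algorithm \cite{BD}. For the classical algorithms of Brun and Jacobi--Perron, the resulting words have been studied for their balance properties \cite{DHS} and, in low dimension, as codings of translations of tori \cite{BST1,BST2}.

This article is about the number of factors of these words. For Brun's algorithm we find the best possible constants, in every dimension and with no restriction on the expansion.

\subsection{Brun words}
Let $A$ be an alphabet with $d\geq2$ letters, and let $\mathbf x\in\mathbb R_{>0}^A$ have rationally independent coordinates. One step of \newword{Brun's algorithm} \cite{Br} subtracts the second largest coordinate $x_j$ from the largest coordinate $x_i$. To this step we attach the substitution $\beta_{ij}$ which sends $j$ to $ij$ and fixes the other letters. The infinite composition of these substitutions defines an infinite word, the \newword{Brun word} of $\mathbf x$. A precise definition is given in Section~\ref{sec:brun}.

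For example, if the first steps give $\beta_{12}^3\,\beta_{21}\,\beta_{13}\,\beta_{31}\,\beta_{12}$, then the Brun word begins with $111213111211112$. For $d=2$, Brun words are the characteristic Sturmian words.

\subsection{The complexity problem}
The \newword{factor complexity} $p(n)$ of an infinite word is its number of distinct factors of length $n$. An expansion over a finite set of substitutions does not in itself force $p(n)$ to be small \cite{DLR}, and algorithms have so far been examined one at a time, mostly on three letters.

Berth\'e and Labb\'e \cite{BL} proved that $p(n+1)-p(n)\in\{2,3\}$ and $p(n)\leq\frac52n+1$ for the Arnoux--Rauzy--Poincar\'e algorithm. Cassaigne, Labb\'e and Leroy \cite{CLL} obtained $p(n)=2n+1$ for an algorithm conjugate to Selmer's. Garrity and Osterman \cite{GO} proved $p(n)\leq3n$ for the triangle map. The work closest to ours is that of Labb\'e and Leroy \cite{LL} on Brun words with three letters. They described how strong and weak bispecial factors can appear, and isolated a subfamily in which all bispecial factors are neutral. To our knowledge, the general problem has remained open, even for $d=3$.

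\begin{problem}[cf.\ \cite{LL}]\label{prob}
Is the factor complexity of every Brun word at most linear? If so, what is the best bound?
\end{problem}

\subsection{Bounds for Brun words}
We answer the first question as follows.

\begin{thm}[see Theorems~\ref{thm:count} and~\ref{thm:diff}]\label{thm:main}
Every Brun word on $d\geq2$ letters satisfies
\begin{align*}
(d-1)n+1\ \leq\ p(n)\ &\leq\ \left(d-\tfrac12\right)n &&\text{for all } n\geq2,\\
d-1\ \leq\ p(n+1)-p(n)\ &\leq\ 2d-3 &&\text{for all } n\geq0.
\end{align*}
\end{thm}

The two upper bounds have separate proofs, and neither involves a classification of bispecial factors. For the first, we sort factors according to a boundary crossed by their leftmost occurrence. This idea is familiar from Lempel--Ziv factorizations and string attractors \cite{KP,GRS}; the saving of $n/2$ requires a further argument. For the second, we use an inequality in the spirit of the theorem of Fine and Wilf \cite{FW}, together with a tree structure on the alphabet.

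\subsection{Consequences for typical vectors}
The second question of Problem~\ref{prob} is answered by showing that a typical Brun word oscillates between the extremes allowed by Theorem~\ref{thm:main}.

\begin{thm}[see Theorem~\ref{thm:typical}]
Let $d\geq3$. For Lebesgue almost every $\mathbf x$, the Brun word of $\mathbf x$ satisfies
\[
\liminf_{n\to\infty}\frac{p(n)}n=d-1,\qquad \limsup_{n\to\infty}\frac{p(n)}n=d-\frac12,
\]
and $p(n+1)-p(n)$ takes each of the values $d-1$ and $2d-3$ infinitely often.
\end{thm}

\subsection{Jacobi--Perron words}
A cruder form of our counting argument applies to the Jacobi--Perron algorithm.

\begin{thm}[see Theorem~\ref{thm:jp}]
Every Jacobi--Perron word on $d$ letters satisfies $p(n)\leq\frac12d(d+5)\,n$ for all $n\geq1$.
\end{thm}

We do not claim that this constant is optimal, but its order $d^2$ is (Remark~\ref{rem:jp}).

\section{Brun words}\label{sec:brun}

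\subsection{Factors and left extensions}
Let $u$ be an infinite word. We write $u[t]$ for its prefix of length $t$, and $\lcp(x,y)$ for the length of the longest common prefix of two words $x$ and $y$. If $z$ is a non-empty finite word, $z^\omega$ stands for $zzz\cdots$.

A \newword{left extension} of a factor $w$ of $u$ is a letter $b$ such that $bw$ is a factor of $u$. Let $\ell(w)$ be the number of left extensions of $w$. The factor $w$ is \newword{left special} if $\ell(w)\geq2$. Put $s(n)=p(n+1)-p(n)$. Deleting the first letter of each factor of length $n+1$ shows that
\begin{equation}\label{eq:s}
s(n)=\sum_{|w|=n}\bigl(\ell(w)-1\bigr),
\end{equation}
where the sum is over the factors of length $n$.

\subsection{Brun sequences}
Record each step of Brun's algorithm by the pair $(i,j)$ of indices of the largest and second largest coordinates. A step $(i,j)$ is followed either by $(i,j)$ again or by a step $(j,l)$ with $l\neq j$. Grouping equal consecutive steps, we get letters $c_0,c_1,\dots$ and positive integers $a_1,a_2,\dots$ such that the algorithm performs $(c_0,c_1)$ exactly $a_1$ times, then $(c_1,c_2)$ exactly $a_2$ times, and so on.

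Every letter occurs infinitely often among the $c_k$. Indeed, a coordinate which is never again the largest stays constant, and every later step would decrease the sum of the coordinates by at least this constant. We retain only the following properties.

\begin{definition}
A \newword{Brun sequence} consists of letters $(c_k)_{k\geq0}$ and positive integers $(a_k)_{k\geq1}$ such that $c_k\neq c_{k-1}$ for all $k\geq 1$, and every letter of $A$ occurs infinitely often. We put
\[
\tau_k=\beta_{c_{k-1}c_k}^{\,a_k},\qquad \Phi_k=\tau_1\circ\cdots\circ\tau_k,\qquad V_k=\Phi_k(c_k),
\]
with $\Phi_0$ the identity. Since $\tau_k(c_k)=c_{k-1}^{a_k}c_k$, the word $V_{k-1}$ is a proper prefix of $V_k$. The limit $u$ of the words $V_k$ is the \newword{Brun word} of the sequence.
\end{definition}

Some authors use $j\mapsto ji$, which reverses all factors, or sort the coordinates at each step, which renames the letters. Neither change affects the complexity.

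We denote by $u^{(k)}$ the Brun word of the shifted sequence $(c_k,c_{k+1},\dots)$, $(a_{k+1},a_{k+2},\dots)$. It begins with $c_k$, and
\[
u^{(k-1)}=\tau_k(u^{(k)}),\qquad u=\Phi_k(u^{(k)}).
\]
The substitutions $\tau_k$ and $\Phi_k$ preserve the last letter of every non-empty word.

\subsection{The words \texorpdfstring{$V_k$}{Vk}}
It is convenient to name the letters other than $c_0$ as $c_{-1},\dots,c_{1-d}$, and to put $V_k=c_k$ for $k<0$. Let $v_k=|V_k|$. Thus $v_k=1$ for $k\leq0$, and $v_0<v_1<v_2<\cdots$.

For $k\geq1-d$, let $k^+$ be the least index greater than $k$ with $c_{k^+}=c_k$. For $k\geq1$, let $k^-$ be the greatest index less than $k$ with $c_{k^-}=c_k$. We have $k^+\geq k+2$ and $k^-\leq k-2$.

An index $j$ is \newword{current at level $k\geq0$} if $j\leq k<j^+$. Each letter has exactly one current index at level $k$, and $\Phi_k(c_j)=V_j$ when $j$ is current. In particular,
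\begin{equation}\label{eq:rec}
V_k=V_{k-1}^{\,a_k}\,V_{k^-}\qquad(k\geq1).
\end{equation}

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}[(a)]
\item For every $j$, the word $V_j$ ends with $c_j$ and is a suffix of $V_{j^+}$. Every proper prefix of $V_j$ is a prefix of $u$.
\item For $k\geq1$ and $h\geq0$, every proper prefix of $V_{k-1}^hV_{k^-}$ is a prefix of $V_{k-1}^\omega$.
\item For $k\geq1$, the words $u$, $V_{k-1}^\omega$ and $V_{k-1}u$ have the same prefix of length $v_k-1$.
\item Every prefix of $u$ has $d$ left extensions.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:rec}, since $V_j$ is either a prefix of $u$ or a single letter. As $v_{k^-}\leq v_{k-1}$, the proper prefixes of $V_{k^-}$ are then prefixes of $V_{k-1}$, which gives (b). Taking $h=a_k$ in (b) shows that $u[v_k-1]$ is a prefix of $V_{k-1}^\omega$. Hence so is $V_{k-1}u[v_k-1]$, and (c) follows.

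For (d), let $b$ be a letter and take $k\geq0$ with $c_k=b$. The word $V_{k+1}$ begins with $V_kV_k$ or with $V_kV_{(k+1)^-}$. The map $k\mapsto k^-$ is injective, so $(k+1)^-$ tends to infinity with $k$. Thus $b$ is followed in $u$ by arbitrarily long prefixes of $u$.
\end{proof}

\begin{definition}
A factor of $u$ is \newword{exceptional} if it is left special and is not a prefix of $u$.
\end{definition}

By Lemma~\ref{lem:basic}(d), every factor has a left extension, and \eqref{eq:s} becomes
\begin{equation}\label{eq:exc}
s(n)=d-1+\sum_{\substack{|w|=n\\ w\text{ exceptional}}}\bigl(\ell(w)-1\bigr).
\end{equation}
So $s(n)\geq d-1$ and $p(n)\geq(d-1)n+1$. These are the lower bounds of Theorem~\ref{thm:main}.

\section{Counting the factors}\label{sec:count}

Throughout this section we fix $n\geq2$, and $K$ is the least index with $v_K\geq n$.

\subsection{Windows}
For a letter $b$, let $Q_b$ be the suffix of length $n$ of $V_j$, where $j\geq K$ and $c_j=b$. By Lemma~\ref{lem:basic}(a), it does not depend on $j$. More generally, for every index $j$, the words $V_j$ and $Q_{c_j}$ have the same suffix of length $\min(v_j,n)$.

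\begin{definition}
For $b\in A$ and $0\leq t<n$, the \newword{window} $w(b,t)$ is the suffix of length $n$ of $Q_b\,u[t]$. The pair $(b,t)$ is \newword{redundant} if $w(b,t)=w(b',t')$ for some $b'\in A$ and some $t'$ with $t<t'<n$.
\end{definition}

\begin{lemma}\label{lem:window}
Every factor of length $n$ is a window. Consequently, if there are $R$ redundant pairs, then $p(n)\leq dn-R$.
\end{lemma}

\begin{proof}
Let $w$ be a factor of length $n$, and let $e$ be minimal such that $w$ is a suffix of $u[e]$. Choose $j\geq0$ with $v_j\leq e<v_{j+1}$, and put $t=e-v_j$. By Lemma~\ref{lem:basic}(c), we have $u[e]=V_j\,u[t]$. If $t\geq n$, then $w$ is a suffix of $u[t]$, against the minimality of $e$. So $t<n$ and $w=w(c_j,t)$.

Among the pairs whose window is $w$, one with maximal second entry is not redundant. This gives the inequality.
\end{proof}

\subsection{Redundant pairs}
For $0\leq j<K$, let $S_j$ be the set of integers $t$ such that
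\[
\max\bigl(0,\ n-v_j-v_{j^+-1}\bigr)\ \leq\ t\ <\ \min(v_{j+1},n)-v_j .
\]

\begin{lemma}\label{lem:red}
If $t\in S_j$, then $(c_j,t)$ is redundant.
\end{lemma}

\begin{proof}
Put $i=j^+-1$ and $t'=t+v_j$, so that $t<t'<n$. Since $t'<v_{j+1}$, Lemma~\ref{lem:basic}(c) gives $V_j\,u[t]=u[t']$. The word $V_{j^+}$ ends with $V_iV_j$, and $v_j<n-t\leq v_i+v_j$. Therefore the suffix of length $n-t$ of $Q_{c_j}$ is $zV_j$, where $z$ is the suffix of length $n-t'$ of $V_i$. This word $z$ is also a suffix of $Q_{c_i}$. Hence
\[
w(c_j,t)=z\,V_j\,u[t]=z\,u[t']=w(c_i,t').\qedhere
\]
\end{proof}

\begin{thm}\label{thm:count}
Every Brun word on $d$ letters satisfies $p(n)\leq(d-\frac12)n$ for $n\geq2$.
\end{thm}

\begin{proof}
The sets $\{c_j\}\times S_j$, for $0\leq j<K$, are pairwise disjoint. Indeed, suppose that $j<j'$ and $c_j=c_{j'}$, so that $j^+\leq j'$. Every $t\in S_j$ satisfies
\[
t\geq n-v_j-v_{j^+-1}\geq n-v_{j^+}\geq n-v_{j'},
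\]
whereas every $t\in S_{j'}$ satisfies $t<n-v_{j'}$.

Let $m$ be the least index with $v_m>n/2$. Then $1\leq m\leq K$. For $m-1\leq j<K$ we have $v_{j^+-1}\geq v_{j+1}>n/2$, and so
\[
|S_j|\ \geq\ \min(v_{j+1},n)-v_j-\max(0,\tfrac n2-v_j)\ =\ \min(v_{j+1},n)-\max(v_j,\tfrac n2).
\]
Summed over $m-1\leq j<K$, the right-hand side telescopes to $n-\frac n2$. By Lemma~\ref{lem:red}, there are at least $n/2$ redundant pairs, and Lemma~\ref{lem:window} applies.
\end{proof}

\section{Left special factors}\label{sec:special}

In view of \eqref{eq:exc}, an upper bound for $s(n)$ is a bound on the left extensions of the exceptional factors of length $n$. We first limit the length of a common prefix of two images under $\Phi_k$.

\subsection{An inequality of Fine--Wilf type}
In the next lemma, $x$ and $y$ are arbitrary infinite words over $A$.

\begin{lemma}\label{lem:fw}
The following inequalities hold.
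\begin{enumerate}[(a)]
\item Let $i<j$ be current at level $k\geq0$. If $x$ begins with $c_i$ and $y$ begins with $c_j$, then
\[
\lcp\bigl(\Phi_k(x),\Phi_k(y)\bigr)\leq v_i+v_{i+1}-2 .
\]
\item Let $k\geq1$ and $h\geq0$. If $x$ begins with $c_{k-1}^hc_k$ and $y$ does not, then
\[
\lcp\bigl(\Phi_{k-1}(x),\Phi_{k-1}(y)\bigr)\leq(h+1)v_{k-1}+v_{k^-}-2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear for $k=0$. Let $k\geq1$ and assume (a) at level $k-1$. We prove (b) for $k$, and then (a) at level $k$.

In (b), the longest common prefix of $x$ and $y$ is $c_{k-1}^g$ for some $g\leq h$. It is followed in these two words by distinct letters. Let $i<j$ be their current indices at level $k-1$. Since $i+1\leq k-1$, the induction hypothesis bounds the left-hand side by
\[
gv_{k-1}+v_i+v_{i+1}-2\ \leq\ (g+1)v_{k-1}+v_i-2 .
\]
If $g<h$, we conclude using $v_i\leq v_{k-1}$. If $g=h$, one of the two letters is $c_k$, whose current index at level $k-1$ is $k^-$. Then $v_i\leq v_{k^-}$, and we conclude again.

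In (a), write $\Phi_k=\Phi_{k-1}\circ\tau_k$. If $j<k$, then $\tau_k(x)$ and $\tau_k(y)$ still begin with $c_i$ and $c_j$. If $j=k$ and $i<k-1$, they begin with $c_i$ and $c_{k-1}$. In both cases the induction hypothesis applies. Finally, let $j=k$ and $i=k-1$. Then $\tau_k(y)$ begins with $c_{k-1}^{a_k}c_k$. The word $\tau_k(x)$ does not, since any occurrence of $c_k$ in it comes after at least $a_k+1$ letters. Part (b) with $h=a_k$ gives the bound $v_{k-1}+v_k-2$.
\end{proof}

\subsection{Cuts and parents}
A \newword{cut} is a position between two consecutive letters of $u$. It has \newword{level at least $k$} if the part of $u$ before it is the image under $\Phi_k$ of a prefix of $u^{(k)}$. We may then also regard it as a cut of $u^{(k)}$, and it is preceded by the same letter in $u$ and in $u^{(k)}$. A cut of level at least $k$ has level at least $k-1$. It comes after at least $v_k$ letters of $u$, so every cut has a finite level.

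A cut of level exactly $k-1$ lies strictly inside one of the blocks $\tau_k(c_k)=c_{k-1}^{a_k}c_k$ of $u^{(k-1)}=\tau_k(u^{(k)})$. It is therefore preceded by $c_{k-1}$, and followed in $u^{(k-1)}$ by $c_{k-1}^hc_k$ for a unique $h$ with $0\leq h<a_k$. We call $(k,h)$ its \newword{type}, and we order types lexicographically.

\begin{lemma}\label{lem:types}
Suppose that a word $w$ starts at a cut of type $(k,h)$ and also at a cut of greater type. Then $|w|\leq(h+1)v_{k-1}+v_{k^-}-2$.
\end{lemma}

\begin{proof}
The second cut has level at least $k-1$. It is followed in $u^{(k-1)}$ either by $c_{k-1}^{h'}c_k$ with $h'>h$, or by an image under $\tau_k$. As $h<a_k$, neither begins with $c_{k-1}^hc_k$. Apply Lemma~\ref{lem:fw}(b).
\end{proof}

\begin{lemma}\label{lem:tree}
Let $k\geq0$ and $b\neq c_k$. Let $j$ be the least index greater than $k$ with $c_j=b$. Then every occurrence of $b$ in $u^{(k)}$ is preceded by $c_{j-1}$.
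\end{lemma}

\begin{proof}
The statement holds in $u^{(j-1)}=\tau_j(u^{(j)})$. For $k<i<j$, neither $c_{i-1}$ nor $c_i$ equals $b$. So $\tau_i$ fixes $b$, and $b$ does not occur in the image of any other letter. Since $\tau_i$ preserves last letters, the statement passes from $u^{(i)}$ to $u^{(i-1)}$.
\end{proof}

We call $c_{j-1}$ the \newword{parent} of $b$ at level $k$, and denote it by $\pa(b)$. It appears before $b$ does in the sequence $c_k,c_{k+1},\dots$. Hence the parent map makes $A$ into a tree with root $c_k$.

\subsection{Exceptional factors}
The following proposition is the main step of this section.

\begin{proposition}\label{prop:exc}
For every $n\geq1$, the sum of $\ell(w)$ over the exceptional factors $w$ of length $n$ is at most $d-1$.
\end{proposition}

\begin{proof}
We may assume that there is an exceptional factor of length $n$. In this proof, $K$ denotes the least index with $v_K\geq n+2$. Since $v_{K^-}\leq v_{K-1}\leq n+1<v_K$, there is an integer $h$ with $0\leq h<a_K$ and
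\begin{equation}\label{eq:h}
hv_{K-1}+v_{K^-}\ \leq\ n+1\ <\ (h+1)v_{K-1}+v_{K^-}.
\end{equation}
Parents are taken at level $K$. We put
\[
H_b=\Phi_K(b)\quad\text{for }b\neq c_K,\qquad H_{c_K}=V_{K-1}^hV_{K^-}.
\]

\smallskip\noindent\emph{Step 1: the cuts at which an exceptional factor starts.}
Let $w$ be exceptional of length $n$. The type of a cut determines the letter before it, so $w$ starts at cuts of at least two types. If $(k,g)$ is the least of these types, Lemma~\ref{lem:types} gives
\[
n+2\leq(g+1)v_{k-1}+v_{k^-}\leq v_k .
\]
By the choice of $K$ and $h$, this forces $(k,g)\geq(K,h)$.

A cut of type $(K,g)$ with $g>h$ is followed by $V_{K-1}^gV_{K^-}$, which is longer than $n$. By Lemma~\ref{lem:basic}(b) and (c), it is followed by $u[n]$. A cut of level at least $K$ which is followed by $c_K$ in $u^{(K)}$ is followed by $V_K$ in $u$, hence again by $u[n]$. As $w\neq u[n]$, each cut at which $w$ starts is of one of two kinds:
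\begin{enumerate}[(i)]
\item it has level at least $K$, and is followed in $u^{(K)}$ by a letter $b\neq c_K$;
\item it has type $(K,h)$, in which case we put $b=c_K$.
\end{enumerate}
We call $b$ the \newword{head} of the cut, and a head of $w$. In both cases, the part of $u$ after the cut is $H_b\Phi_K(y)$, where $by$ is a suffix of $u^{(K)}$. The letter before the cut is $\pa(b)$ in case (i) and $c_{K-1}$ in case (ii), so it is determined by the head. Hence $w$ has at least $\ell(w)\geq2$ heads.

It now suffices to show that there are at most $d-1$ pairs $(w,b)$, where $w$ is exceptional of length $n$ and $b$ is a head of $w$. Let $B$ consist of $c_{K-1}$ and of all letters $b$ appearing in these pairs.

\smallskip\noindent\emph{Step 2: distinct letters $b,b'\in B$ satisfy $|H_b|+|H_{b'}|\geq n+2$.}
Let the rank $\rho(b)$ of a letter be its current index at level $K-1$, with one exception: if $h\geq1$, we put $\rho(c_K)=K$. Distinct letters have distinct ranks. Write $\bar\rho(b)=\min(\rho(b),K-1)$. Then $|H_b|\geq v_{\bar\rho(b)}$, and a cut with head $b$ is followed in $u^{(K-1)}$ by the letter $c_{\bar\rho(b)}$.

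Let $i$ be the least rank of a letter of $B$, so that $i\leq K-1$. If $i=K-1$, then $B=\{c_{K-1},c_K\}$ and the claim is the second inequality of \eqref{eq:h}.

If $i\leq K-2$, the letter of rank $i$ is a head of some exceptional factor of length $n$. This factor has another head, necessarily of greater rank. Lemma~\ref{lem:fw}(a) at level $K-1$ gives $n+2\leq v_i+v_{i+1}$. Of two distinct letters of $B$, one has $\bar\rho\geq i$ and the other has $\bar\rho\geq i+1$. The claim follows.

\smallskip\noindent\emph{Step 3: each pair is determined by one letter.}
Let $z$ be a letter such that the chain $z,\pa(z),\pa(\pa(z)),\dots,c_K$ meets $B$. Let $\hd(z)$ be the first letter of $B$ on this chain, and let $\hd(z),z_1,\dots,z_m$ be the path in the tree from $\hd(z)$ to $z$, with $m\geq0$. Define $w_z$ as the prefix of length $n$ of
\[
H_{\hd(z)}\,\Phi_K(z_1\cdots z_m)\,u .
\]
We claim that each of our pairs $(w,b)$ equals $(w_z,\hd(z))$ for some $z$.

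By Step 1, $w$ is a prefix of $H_b\Phi_K(y_1y_2\cdots)$, where $y_0y_1y_2\cdots$ is a suffix of $u^{(K)}$ and $y_0=b$. Let $m\geq0$ be minimal with $y_{m+1}\in B\cup\{c_K\}$, and put $z=y_m$. By Lemma~\ref{lem:tree}, $\pa(y_i)=y_{i-1}$ for $1\leq i\leq m$. So $\hd(z)=b$, and the path from $b$ to $z$ is $b,y_1,\dots,y_m$.

If $y_{m+1}=c_K$, then $\Phi_K(y_{m+1})=V_K$ is a prefix of $u$ longer than $n$, and so $w=w_z$. Otherwise $y_{m+1}$ is a proper descendant of $b$ in the tree, hence a letter of $B$ distinct from $b$. By Step 2, $w$ ends before the last letter of the block $\Phi_K(y_{m+1})=H_{y_{m+1}}$. The proper prefixes of this block are prefixes of $u$ by Lemma~\ref{lem:basic}(a), so again $w=w_z$. This proves the claim.

Finally, for $z=c_{K-1}$ we have $\hd(z)=z$, and $w_z$ is a prefix of $V_{K-1}u$. By Lemma~\ref{lem:basic}(c), it equals $u[n]$, which is not exceptional. This leaves at most $d-1$ possibilities for $z$.
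\end{proof}

\begin{thm}\label{thm:diff}
Every Brun word on $d$ letters satisfies $d-1\leq s(n)\leq2d-3$ for all $n\geq0$. It has at most $\lceil d/2\rceil$ left special factors of each length.
\end{thm}

\begin{proof}
If there is no exceptional factor of length $n$, then $s(n)=d-1$ by \eqref{eq:exc}. Otherwise, Proposition~\ref{prop:exc} shows that the sum in \eqref{eq:exc} is at most $d-2$. It also shows that there are at most $\lfloor(d-1)/2\rfloor$ exceptional factors of length $n$. The only other left special factor of that length is $u[n]$.
\end{proof}

\section{Optimality of the bounds}\label{sec:optimal}

In this section we assume $d\geq3$, and we write $r=d-1$.

\subsection{An extremal pattern}
\begin{definition}
Let $a\geq3$. A Brun sequence has an \newword{$a$-pattern at $k$} if the letters can be named $1,\dots,d$ in such a way that
\[
(c_k,\dots,c_{k+3r-1})=(1,2,\dots,r,\ \ r-1,\dots,2,1,\ \ d,\ \ 1,2,\dots,r),
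\]
and moreover $a_{k+1}=\dots=a_{k+r-1}=a$ and $a_{k+r}=\dots=a_{k+2r-1}=1$.
\end{definition}

\begin{proposition}\label{prop:pattern}
If there is an $a$-pattern at $k$, then there are integers $n,N\geq v_k$ such that
\[
s(n)=2d-3\qquad\text{and}\qquad \frac{p(N)}N\geq d-1+\frac{a-3}{2a+1}.
\]
\end{proposition}

\begin{proof}
We first work in $u^{(k)}$. Put $U_0=1$ and $U_j=U_{j-1}^a\,(j+1)$ for $1\leq j\leq r-1$, where $j+1$ is a letter. By \eqref{eq:rec}, the substitution $\tau_{k+1}\circ\cdots\circ\tau_{k+2r-1}$ sends each letter $b\leq r$ to
\[
X_b=U_{r-1}U_{r-2}\cdots U_{b-1},
\]
and it sends $d$ to $X_1d$. In particular, $u^{(k)}$ begins with $X_1d$.

At level $k+2r-1$, the parents of $1,2,\dots,r$ are the distinct letters $d,1,\dots,r-1$. By Lemmas~\ref{lem:basic}(d) and~\ref{lem:tree}, the word $\pa(b)\,b\,d$ is a factor of $u^{(k+2r-1)}$ for each $b\leq r$. It follows that
\begin{equation}\label{eq:occ}
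\pa(b)\,X_b\,U_{r-1}\ \text{ is a factor of }u^{(k)}\qquad(1\leq b\leq r).
\end{equation}

Put $P_{-1}=11$ and $P_j=U_jP_{j-1}$ for $0\leq j\leq r-1$. Then $P_j$ is a prefix of $U_j^3$ for $j\geq0$. This is clear for $j=0$, and it follows by induction because $U_{j-1}^3$ is a prefix of $U_j$. Therefore $P_{b-2}$ is a prefix of $U_{r-1}$ for $1\leq b\leq r$, and each word $X_bU_{r-1}$ begins with
\[
Y=P_{r-1}=X_1\,11 .
\]
By \eqref{eq:occ}, $Y$ has at least $r$ left extensions in $u^{(k)}$. Moreover, $Z=U_{r-1}U_{r-2}^a$ is a prefix of both $X_rU_{r-1}$ and $X_{r-1}U_{r-1}$, so it is left special in $u^{(k)}$. Note that $Y$ is a prefix of $U_{r-1}U_{r-2}^3$, hence of $Z$.

We now apply $\Phi_k$. It preserves last letters, so in $u$ the factor $\Phi_k(Y)$ has at least $r$ left extensions, and $\Phi_k(Z)$ is left special. Since $c_k=1$, we have $\Phi_k(Y)=\Phi_k(X_1)V_kV_k$. On the other hand, $u=\Phi_k(X_1)\Phi_k(dy)$ for some infinite word $y$. Lemma~\ref{lem:fw}(a) gives
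\[
\lcp\bigl(\Phi_k(dy),\Phi_k(1^\omega)\bigr)\leq2v_k-2,
\]
so $\Phi_k(Y)$ is not a prefix of $u$. For $n=|\Phi_k(Y)|$, we get $s(n)\geq(d-1)+(r-1)=2d-3$ from \eqref{eq:exc}. Equality holds by Theorem~\ref{thm:diff}.

Let $N=|\Phi_k(Z)|$ and $\nu=|\Phi_k(U_{r-2})|$. The prefixes of $\Phi_k(Z)$ of length at least $n$ are exceptional, and $N-n\geq(a-3)\nu$. Summing \eqref{eq:exc} gives
\[
p(N)\geq(d-1)N+(a-3)\nu .
\]
Finally, $|\Phi_k(r)|\leq v_k\leq\nu$. Hence $|\Phi_k(U_{r-1})|\leq(a+1)\nu$ and $N\leq(2a+1)\nu$, which completes the proof.
\end{proof}

\subsection{Typical vectors}
We use one result from ergodic theory. For $d\geq3$, Brun's algorithm induces a map on the space of positive vectors taken up to scaling and up to permutation of the coordinates. This map preserves an ergodic probability measure which is equivalent to Lebesgue measure \cite{AN,S}.

\begin{thm}\label{thm:typical}
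Let $d\geq3$. Suppose that, for every $a\geq3$, a Brun sequence has an $a$-pattern at infinitely many $k$. Then
\begin{align*}
\liminf_{n\to\infty}\frac{p(n)}n&=d-1, & \limsup_{n\to\infty}\frac{p(n)}n&=d-\frac12,\\
\liminf_{n\to\infty}s(n)&=d-1, & \limsup_{n\to\infty}s(n)&=2d-3 .
\end{align*}
The hypothesis holds for the Brun sequence of almost every $\mathbf x\in\mathbb R^A_{>0}$.
\end{thm}

\begin{proof}
The upper limits are given by Proposition~\ref{prop:pattern} and Theorems~\ref{thm:count} and~\ref{thm:diff}.

For the lower limits, let $K\geq1$ and apply Section~\ref{sec:count} with $n=v_K$. Since $(K-1)^+-1\geq K$, the set $S_{K-1}$ has $v_K-v_{K-1}$ elements. By Lemmas~\ref{lem:window} and~\ref{lem:red},
\[
p(v_K)\leq(d-1)v_K+v_{K-1}\leq\Bigl(d-1+\frac1{a_K}\Bigr)v_K .
\]
The integers $a_K$ are unbounded, so $\liminf p(n)/n=d-1$. As $s(n)$ is an integer at least $d-1$, it equals $d-1$ infinitely often.

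It remains to prove the last assertion. Consider a finite sequence of steps in which each step $(i,j)$ is followed by $(i,j)$ or by some $(j,l)$. We claim that it is the beginning of the expansion of a non-empty open set of vectors. This is clear for a single step. Suppose that the first step of $\mathbf x'$ is $(i,j)$ or $(j,l)$. Then $x'_j$ exceeds all other coordinates except possibly $x'_i$. Adding $x'_j$ to the coordinate $i$ therefore gives a vector with first step $(i,j)$ and with image $\mathbf x'$. This operation is linear and invertible, so the claim follows by induction.

Fix $a\geq3$. An $a$-pattern is produced by a finite sequence of steps as above, starting with a step $(2,1)$ just before the $a$ steps $(1,2)$. The vectors whose expansion begins in this way, up to renaming the letters, form a set of positive measure. By the ergodic theorem, almost every orbit visits this set infinitely often. There are countably many values of $a$, so the proof is complete.
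\end{proof}

\section{Jacobi--Perron words}\label{sec:jp}

Let $A=\{1,\dots,d\}$. The $k$-th step of the Jacobi--Perron algorithm produces non-negative integer digits $b_{k,1},\dots,b_{k,d-1}$ with $b_{k,d-1}\geq1$. The digits satisfy further admissibility conditions \cite{P,S}, which the upper bound does not use. The corresponding substitution is
\[
\theta_k\colon\quad i\mapsto i+1\quad(i<d),\qquad d\mapsto1\,2^{b_{k,1}}\cdots d^{\,b_{k,d-1}} .
\]

Reversal does not affect complexity. In this section, $V_k$ denotes the reversal of $\theta_1\circ\cdots\circ\theta_k(d)$, and $v_k$ its length. With the convention that $V_{i-d}$ is the letter $i$, we have
\begin{equation}\label{eq:jp}
V_k=V_{k-1}^{\,b_{k,d-1}}\,V_{k-2}^{\,b_{k,d-2}}\cdots V_{k-d+1}^{\,b_{k,1}}\,V_{k-d}\qquad(k\geq1).
\end{equation}
Thus $V_{k-1}$ is a proper prefix of $V_k$, and $V_{k-d}$ is a suffix of $V_k$. We call the limit $u$ of the words $V_k$ a \newword{Jacobi--Perron word}.

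\begin{thm}\label{thm:jp}
Every Jacobi--Perron word on $d$ letters satisfies $p(n)\leq\frac12d(d+5)\,n$ for $n\geq1$.
\end{thm}

\begin{proof}
We may assume $n\geq2$. Let $K$ be the least index with $v_K\geq n$. Let $w$ be a factor of length $n$, whose leftmost occurrence ends at position $e$. Then $v_{k-1}<e\leq v_k$ for some $k\geq K$. The occurrence ends in one of the factors $V_j$ of the product \eqref{eq:jp}, and not in the first one.

Suppose that $j\geq K$. The occurrence is not contained in this factor, because $V_j$ is a prefix of $u$ of length less than $e$. The preceding factor is some $V_{j'}$ with $j'\geq j$. So $w$ is a non-empty suffix of $V_{j'}$ followed by a non-empty prefix of $u$. For $j'\geq K$, the suffix of length $n$ of $V_{j'}$ depends only on $j'$ modulo $d$. This case gives at most $d(n-1)$ words.

Suppose that $j<K$. The conditions $k-d\leq j<K\leq k$ leave $d(d+1)/2$ pairs $(k,j)$. For each of them, at most $n-1$ occurrences end within the first $n-1$ letters of the power of $V_j$ in \eqref{eq:jp}. Any other occurrence is contained in that power. Its exponent is then at least $2$, so $K-d<j<K$, and $w$ is one of the at most $v_j\leq n-1$ factors of length $n$ of $V_j^\omega$.

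Altogether,
\[
p(n)\leq\Bigl(d+\frac{d(d+1)}2+d-1\Bigr)(n-1)\leq\frac{d(d+5)}2\,n.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:jp}
In contrast with Theorem~\ref{thm:count}, the constant here must be of order $d^2$. Fix $n>d$. For $k\leq d/2$, the letters $i$ with $d/2<i<d$ appear as factors of the product \eqref{eq:jp}, in decreasing order. Give $i$ the exponent $n$ if $i$ is odd, and the exponent $k$ if $i$ is even. At every step, take $b_{k,d-1}$ larger than all the other digits, so that the sequence is admissible.

Then $u$ contains $(i+1)^n\,i^k\,(i-1)^n$ for every $k\leq d/2$ and every even $i$ with $d/2+1<i<d-1$. Each of these words has $n-k-1$ factors of length $n$ that involve all three of its letters, and all these factors are distinct. Hence $p(n)\geq\bigl(d^2/8-O(d)\bigr)(n-d)$.
\end{remark}

\section{Example: the ternary case \texorpdfstring{$(d=3)$}{(d=3)}}

We close by returning to Brun words on three letters, the setting of \cite{LL}.

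\subsection{Special factors}
For $d=3$, Theorem~\ref{thm:main} says that
\[
2n+1\leq p(n)\leq\tfrac52n\quad(n\geq2),\qquad s(n)\in\{2,3\}.
\]
By Proposition~\ref{prop:exc}, there is at most one exceptional factor of each length, and it has exactly two left extensions.

Recall that $s(n+1)-s(n)$ is the sum of the bilateral multiplicities of the bispecial factors of length $n$ \cite{C}. A bispecial factor is strong, neutral or weak according to whether its multiplicity is positive, zero or negative. So the multiplicities of the bispecial factors of length less than $n$ always add up to $0$ or $1$. In this sense, strong and weak bispecial factors compensate each other at every length.

\subsection{Windows}
Take $(c_0,\dots,c_5)=(1,2,1,3,1,2)$, with $a_1=3$ and $a_2=\dots=a_5=1$. This is a $3$-pattern at $0$. We have
\[
V_1=1112,\qquad V_2=11121,\qquad V_3=111213,\qquad V_4=V_3V_2,\qquad V_5=V_4V_1 .
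\]
However the sequence is continued, the Brun word begins with
\[
u=111213\;\;11121\;\;1112\;\;111213\cdots.
\]
For $n=4$ we get $Q_1=1121$, $Q_2=1112$ and $Q_3=1213$. The windows $w(b,t)$ are as follows.
\[
\begin{array}{c|cccc}
 & t=0&t=1&t=2&t=3\\ \hline
b=1&\mathbf{1121}&\mathbf{1211}&\mathbf{2111}&1111\\
b=2&1112&1121&1211&2111\\
b=3&1213&2131&1311&3111
\end{array}
\]
The three entries in bold are the redundant pairs given by $S_0=\{0,1,2\}$. The remaining nine entries are the factors of length $4$.

\subsection{Exceptional factors}
In the same word, $1112111$ starts at position $7$ after the letter $3$, and at position $12$ after the letter $1$. Since $u$ begins with $111213$, the factors $111211$ and $1112111$ are exceptional. Thus $s(6)=s(7)=3$.

If $a_1=3$ is replaced by $a_1=a\geq3$, the factors $1^a21^t$ with $2\leq t\leq a$ are exceptional in the same way. Together with Theorem~\ref{thm:count}, this gives
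\[
5a+4\ \leq\ p(2a+2)\ \leq\ 5a+5 .
\]
So the bound $\frac52n$ is reached to within $1$ at $n=2a+2$.

\end{document}
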